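\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\rU}{\mathrm U}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
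\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ii}{\mathrm i}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Finiteness and Comparison for Exceptional Theta Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exceptional theta lifting; Minimal representations; Schwartz homology}
\subjclass[2020]{11F27, 22E46}

\begin{abstract}
We prove that the homological theta lifts attached to minimal representations of real and complex exceptional groups are Casselman--Wallach representations, and that their Harish-Chandra modules are the algebraic theta lifts. This holds in both directions and for every real form of every dual pair in the Deligne--Gross triangle, apart from $(D_4,D_4)$ in $E_8$, where we show that it can fail. The proof rests on a weighted estimate for the degree filtration of the minimal representation.
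\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $F$ is $\R$ or $\C$. Let $\fe_0$ be an absolutely simple Lie algebra over $F$, and put $\fe:=\fe_0\otimes_F\C$. Let $E$ be a Lie group with Lie algebra $\fe_0$ and finitely many components, whose identity component has finite centre. Let $G,H\subseteq E$ be commuting real reductive subgroups whose Lie algebras $\fg_0,\fh_0$ are $F$-subalgebras, and define $\fg,\fh\subseteq\fe$ in the same way. We fix a Cartan involution preserving $G$ and $H$, with maximal compact subgroups $K$, $K_G$ and $K_H$.

The standard exceptional dual pairs come from the chain of Deligne and Gross \cite{DG},
\[
A_1\subset A_2\subset G_2\subset D_4\subset F_4\subset E_6\subset E_7\subset E_8 ,
\]
in which $A_1$ is a long root subalgebra of every member. We call $(G,H)$ a \emph{Deligne--Gross pair} if $\fe$ is one of the last six members and $\fg,\fh$ are, in either order, a smaller member $\fb$ and its centralizer $\fb'$ in $\fe$. Among these pairs are $(G_2,A_1)$ in $F_4$, $(G_2,A_2)$ in $E_6$, $(G_2,C_3)$, $(F_4,A_1)$ and $(D_4,A_1^3)$ in $E_7$, and $(G_2,F_4)$, $(A_2,E_6)$ and $(A_1,E_7)$ in $E_8$. The full list is in Subsection~\ref{ss:DG}.

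Let $\Pi$ be the space of smooth vectors of a unitary minimal representation of $E$ (Subsection~\ref{ss:min}), and let $\Pi^{\alg}$ be its space of $K$-finite vectors. A Casselman--Wallach representation $\pi$ of $G$, with Harish-Chandra module $\pi^{\alg}$, has a smooth and an algebraic full theta lift:
\[
\Theta(\pi):=(\Pi\hot\pi^\vee)_G,\qquad
\Theta^{\alg}(\pi):=\big(\Pi^{\alg}\otimes(\pi^{\vee})^{\alg}\big)_{\fg_0,K_G}.
\]
Three basic questions arise. Do these lifts have finite length? Is the first one Hausdorff? Is the second one its Harish-Chandra module? We answer all three, in every homological degree.

\begin{thm}\label{ThmA}
Let $(G,H)$ be a Deligne--Gross pair other than $(D_4,D_4)$ in $E_8$, and let $\pi$ be a Casselman--Wallach representation of $G$. The following hold for every $i\geq0$.
\begin{enumerate}
\item The Schwartz homology $\oH_i^{\cS}(G,\Pi\hot\pi)$ is Hausdorff, and is a Casselman--Wallach representation of $H$.
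\item The natural map
\[
\oH_i(\fg_0,K_G;\Pi^{\alg}\otimes\pi^{\alg})\longrightarrow \oH_i^{\cS}(G,\Pi\hot\pi)
\]
is an isomorphism onto the space of $K_H$-finite vectors. In particular its source has finite length.
\end{enumerate}
\end{thm}

It follows that $\Theta(\pi)$ and $\Theta^{\alg}(\pi)$ have the same irreducible quotients, so the smooth and algebraic exceptional theta correspondences coincide. The homology vanishes for $i>\dim G/K_G$, so the smooth and algebraic Euler--Poincar\'e characteristics exist and agree. We also bound the multiplicity of a given $K_H$-type in $\Theta(\pi)$ uniformly over irreducible $\pi$ (Corollary~\ref{cor:uniform}). The excluded pair is a true exception: in $E_8(\C)$ it has algebraic lifts that are not admissible (Proposition~\ref{prop:D4}). We do not address whether $\Theta(\pi)$ has a unique irreducible quotient.

For dual pairs in symplectic groups, finite length of the full theta lift is due to Howe \cite{Howe}. The analogue of part (1) is the theorem of Geng and Xue \cite{GX}, and the two correspondences were compared by Bao and Sun \cite{BS}. For exceptional groups over $p$-adic fields, Gan and Savin \cite{GS23} proved finite length and Howe duality for several pairs with a member of type $G_2$. Over $\R$, Huang, Pand\v zi\'c and Savin \cite{HPS} treated pairs with a compact member. Correspondences of infinitesimal characters were found in \cite{HPS,Li}, and spherical representations were studied in \cite{LS19}. For general finiteness theorems on multiplicities, and on lengths over centralizer algebras, see \cite{AG,Kit}.

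The closest earlier work is a recent paper of Loke and Savin \cite{LS26} on $\Theta^{\alg}(\pi)$ for split exceptional dual pairs. They deduce finite generation and admissibility from two hypotheses on the lifts of compact types, one for each member of the pair. They note that the two hypotheses are not both available for all the pairs they consider. Theorem~\ref{ThmA} is unconditional and applies to all real forms. It also covers the smooth lifts and the higher homology.

We follow the plan of Geng and Xue. They pass to principal series by Casselman's subrepresentation theorem and a descending induction on the homological degree. They then restrict the Weil representation to a parabolic subgroup, and control an infinite filtration by showing that only finitely many of its steps contribute. Their filtration comes from the mixed models of the Weil representation. We use instead the filtration of $\Pi$ by $K$-types, which has the same shape for all groups. This leads to the following statement, in which $[\tau]$ denotes an isotypic component.

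\begin{thm}\label{ThmB}
Let $(G,H)$ be as in Theorem~\ref{ThmA}. Let $\fg_0=\fk_G\oplus\fa\oplus\fn$ be an Iwasawa decomposition and put $\fs:=\fa\oplus\fn$. For every $K_H$-type $\tau$ and every character $\chi$ of $\fs$, the map
\[
\oH^\bullet(\fs,\Pi^{\alg}[\tau]\otimes\chi)\longrightarrow\oH^\bullet(\fs,\Pi[\tau]\otimes\chi)
\]
is an isomorphism of finite-dimensional spaces.
\end{thm}

In Section~\ref{s:bal} we isolate two properties of the minimal nilpotent orbit and verify them for Deligne--Gross pairs. Nothing else about the pair is used. Section~\ref{s:red} deduces Theorem~\ref{ThmA} from Theorem~\ref{ThmB}. Section~\ref{s:est} proves Theorem~\ref{ThmB} by showing that one finite-dimensional subcomplex computes both sides. The analytic tools are weighted $L^2$ estimates in the manner of H\"ormander \cite{Hor}, and an elementary version of microlocal defect measures \cite{Ger,NV}.

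\section{Preliminaries and background}

This section sets up the notation and collects the facts we take from the literature.

\subsection{Casselman--Wallach representations and homology}
A Casselman--Wallach representation is a smooth Fr\'echet representation of moderate growth whose underlying Harish-Chandra module is admissible and of finite length. These representations are nuclear, and they form an abelian category equivalent to that of Harish-Chandra modules \cite[Chapter 11]{Wal}. Every irreducible one embeds in a principal series representation, and is a quotient of one \cite[Section 3.8]{Wal}.

We write $\rU(\fg_0)$ for the complex enveloping algebra of the real Lie algebra $\fg_0$, $\rU_d(\fg_0)$ for its standard filtration, and $\rZ(\fg_0)$ for its centre. An admissible module killed by an ideal of finite codimension in the centre has finite length \cite[Section 4.2]{Wal}.

By \cite[Theorem 7.7]{CS}, the Schwartz homology $\oH^{\cS}_\bullet(G,W)$, with its topology, is the homology of the Koszul complex
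\[
C_\bullet(W):=\big({\textstyle\bigwedge^\bullet}(\fg_0/\fk_G)\otimes W\big)_{K_G}.
\]
The same formula defines $(\fg_0,K_G)$-homology. The complex for $G$ is a direct summand of the complex for its identity component, and our assertions can be tested on the identity component of $H$. \emph{From now on $E$, $G$ and $H$ are connected.}

\subsection{The minimal orbit}
Let $\fe_0=\fk\oplus\fp$ be the Cartan decomposition. Let $y\mapsto y^*$ be the conjugate-linear map of $\fe$ that is $-1$ on $\fk$ and $1$ on $\fp$. Then $[x,y]^*=[y^*,x^*]$. We call $y$ \emph{Hermitian} if $y^*=y$. Let $(\ ,\ )$ be the invariant form for which long roots have square length $2$, and put $|y|^2:=(y,y^*)$. For a $*$-stable subspace $\fl$, let $y_{\fl}$ be the orthogonal projection of $y$ to $\fl$. On $\fe_0$ we also use the real form $\kappa:=\operatorname{Re}(\ ,\ )$.

Let $\cO\subset\fe$ be the orbit of a long root vector, so that $\Ob=\cO\cup\{0\}$. For $e\in\Ob$ and $y\in\fe$ one has
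\begin{equation}\label{eq:extremal}
(e,e)=0,\qquad [e,[e,y]]=-2(e,y)e .
\end{equation}
In particular $|[e,e^*]|^2=2|e|^4$. For $e\in\cO$, let $\fr_e$ be the span of $e$, $[e,e^*]$ and $e^*$. These elements form an $\mathfrak{sl}_2$-triple when $|e|=1$. The nilpotent cone of $\fr_e$ lies in $\Ob$. Hence a quadratic form on $\fr_e$ that vanishes on $\fr_e\cap\Ob$ is a multiple of $(y,y)$.

Let $\fl$ be a $*$-stable subalgebra with dual bases $x_a,x^a$, and let $\mathrm{Cas}_{\fl}:=\sum_a\ad x_a\ad x^a$. Taking $y=x_a$ in \eqref{eq:extremal}, pairing with $x^a$ and summing gives
\begin{equation}\label{eq:cas}
(\mathrm{Cas}_{\fl}\,e,e)=-2(e_{\fl},e_{\fl}),\qquad e\in\Ob .
\end{equation}

\subsection{Minimal representations}\label{ss:min}
We call an irreducible unitary representation of $E$ \emph{minimal} if it has the following two properties.
\begin{enumerate}
\item[(M1)] The associated variety of its annihilator in $\rU(\fe_0)$ is $\Ob$ if $F=\R$, and $\Ob\times\Ob$ if $F=\C$.
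\item[(M2)] Its space of $K$-finite vectors is $\bigoplus_{n\geq1}V_n$, where $V_n$ is irreducible of highest weight $\mu_0+n\beta$, for a fixed weight $\mu_0$ and a highest weight $\beta$ of $\fp\otimes_\R\C$.
\end{enumerate}
Unitary representations that are minimal in the usual sense, defined by the Joseph ideal, have these properties. See \cite{Vog,GS05}, and \cite{Tam} for the classification. For disconnected $E$, the condition is imposed on the restriction to the identity component.

Let $\Omega:=-\sum Z_a^2$, where $Z_a$ runs over an orthonormal basis of $\fk$. By (M2), $\Omega$ acts on $V_n$ by a scalar $\omega(n)$, where $\omega$ is a quadratic polynomial with leading coefficient $b>0$. The space $\Pi$ consists of the series $\sum v_n$, $v_n\in V_n$, with $\|v_n\|$ rapidly decreasing. Since $j\beta$ is not a weight of $\fp\otimes_\R\C$ for $|j|\geq2$, every $X\in\fe_0$ acts as
\[
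X=X_1+X_0+X_{-1},\qquad X_jV_n\subseteq V_{n+j},\qquad X_j^\dagger=-X_{-j}.
\]
Here $\dagger$ is the adjoint. For $X\in\fk$ we have $X_{\pm1}=0$.

Let $N$ be the operator equal to $n$ on $V_n$. More generally, we identify a sequence $(a_n)$ with the operator equal to $a_n$ on $V_n$. We write $T=O(a_n)$ if $T$ changes the degree $n$ by a bounded amount and $\|T|_{V_n}\|\leq Ca_n$.

\begin{lem}\label{lem:comm}
For $X,Y\in\fe_0$ and all $j,l$, we have $X_j=O(n)$ and $[X_j,Y_l]=O(n)$.
\end{lem}

\begin{proof}
The Casimir element of $\fe_0$ acts by a scalar. So for $v\in V_n$, the sum of $\|Xv\|^2$ over an orthonormal basis of $\fe_0$ is $(2\omega(n)+\mathrm{const})\|v\|^2$. Hence every element of $\rU_d(\fe_0)$ is $O(n^d)$, and $X_j=O(n)$.

The element $(\ad\Omega)^r X$ lies in $\rU_{r+1}(\fe_0)$ and acts as $\sum_jX_j(\omega(N+j)-\omega(N))^r$. Solving these equations for $r=0,1,2$, we find that in large degrees
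\[
X_j=\sum_{r=0}^2\big((\ad\Omega)^rX\big)f_{j,r}(N),
\]
where $f_{j,r}$ is a rational function of degree at most $-r$. Now $[\rU_d,\rU_{d'}]\subseteq\rU_{d+d'-1}$, and $[u,f(N)]=O(n^{d+\deg f-1})$ for $u\in\rU_d$ and rational $f$. The second bound follows.
\end{proof}

\subsection{Limit measures}
We use the following construction twice.

\begin{lem}\label{lem:measure}
For each $m\geq 1$, suppose given a space with a Hermitian seminorm, a unit vector $v_m$, and operators $x_1,\dots,x_r$ depending on $m$. Assume the following as $m\to\infty$, for all noncommutative polynomials $a,a'$.
\begin{enumerate}
\item $\|a(x)v_m\|$ is bounded, and tends to $0$ if $a$ is in the commutator ideal.
\item $\langle x_la(x)v_m,a'(x)v_m\rangle-\langle a(x)v_m,x_la'(x)v_m\rangle\to0$ for each $l$.
\item $\limsup\|(\sum x_l^2)^jv_m\|\leq C^j$ for all $j$.
\end{enumerate}
Then there is a compactly supported probability measure $\mu$ on $\R^r$ such that, along a subsequence, $\|a(x)v_m\|^2\to\int|a|^2d\mu$ for all $a$.
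\end{lem}

\begin{proof}
Along a subsequence, $\phi(a):=\lim\langle a(x)v_m,v_m\rangle$ exists for all $a$. It is a functional on $\C[\xi_1,\dots,\xi_r]$, and $\phi(|a|^2)=\lim\|a(x)v_m\|^2$. Put $s_j:=\phi(|a|^2|\xi|^{2j})$. The Cauchy--Schwarz inequality gives $s_j^2\leq s_0s_{2j}$ and $s_j=O(C^j)$. Iterating, we get $s_1\leq Cs_0$. So the multiplications by $\xi_l$ are commuting bounded self-adjoint operators on the Hilbert space defined by $\phi$. The spectral theorem gives $\mu$.
\end{proof}

\section{Balanced pairs}\label{s:bal}

This section contains all the geometry that we need. We call $(\fg,\fh)$ \emph{balanced} if the following hold.
\begin{enumerate}
\item[(B1)] There is $\alpha>0$ such that $(e_{\fg},e_{\fg})=\alpha\,(e_{\fh},e_{\fh})$ for all $e\in\cO$.
\item[(B2)] There is no $e\in\cO$ such that $\fr_e$ is orthogonal to $\fg+\fh$.
\end{enumerate}
The definition is symmetric in $\fg$ and $\fh$.

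\subsection{Deligne--Gross pairs}\label{ss:DG}
The table lists the centralizers $\fb'$, where $T_r$ is abelian of dimension $r$; see \cite{DG}.
\[
\begin{array}{c|ccccccc}
\fe\ \backslash\ \fb & A_1&A_2&G_2&D_4&F_4&E_6&E_7\\ \hline
G_2&A_1&0\\
D_4&A_1^3&T_2&0\\
F_4&C_3&A_2&A_1&0\\
E_6&A_5&A_2^2&A_2&T_2&0\\
E_7&D_6&A_5&C_3&A_1^3&A_1&T_1\\
E_8&E_7&E_6&F_4&D_4&G_2&A_2&A_1\\ \hline
\dim W&2&3&7&8&26&27&56\\
c_W&3/2&8/3&4&7&12&52/3&57/2\\
c_{\fb}&4&6&8&12&18&24&36
\end{array}
\]
Write $\fe=\fb\oplus\fb'\oplus\fq$ orthogonally. For $\fe=E_8$, the $\fb\times\fb'$-module $\fq$ is, up to the order of the factors,
\[
\mathbf 2\otimes\mathbf{56},\qquad
(\mathbf 3\otimes\mathbf{27})\oplus(\mathbf 3\otimes\mathbf{27})^\vee,\qquad
\mathbf 7\otimes\mathbf{26},\qquad\text{or}\qquad
\textstyle\bigoplus_{l=1}^3\mathbf 8_l\otimes\mathbf 8_l .
\]
The space $\fq$ is the sum of the nontrivial irreducible $\fb$-submodules of $\fb^\perp$. So it can only grow when $\fe$ is replaced by a larger member of the chain. The last three rows of the table give the dimension of any irreducible $\fb$-submodule $W$ of $\fq$, and the scalars by which $\mathrm{Cas}_{\fb}$ acts on $W$ and on $\fb$.

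\begin{prop}\label{prop:DG}
Every Deligne--Gross pair other than $(D_4,D_4)$ in $E_8$ is balanced.
\end{prop}

Condition (B2) will come from averaging the next inequality.

\begin{lem}\label{lem:half}
Let $e,e'\in\cO$ be unit vectors with $\fr_e\perp\fr_{e'}$. Let $\fz$ be the centralizer of $\fr_{e'}$. Then $|e_{\fz}|^2\geq\frac12$.
\end{lem}

\begin{proof}
Put $h:=[e,e^*]$ and $h':=[e',e'^*]$. Let $\fe(j)$ be the $j$-eigenspace of $\ad h'$, so that
\[
\fe=\fr_{e'}\oplus\fz\oplus\fe(1)\oplus\fe(-1).
\]
Each $y\in\fr_e$ is a sum $y_0+y_1$ with $y_0\in\fz$ and $y_1\in\fe(1)\oplus\fe(-1)$. By \eqref{eq:cas} for $\fl=\fr_{e'}$, we have $(y_1,y_1)=0$ when $y\in\fr_e\cap\Ob$. Thus $(y_1,y_1)=t(y,y)$ on $\fr_e$, with $t=|e_1|^2$. In particular $|h_1|^2=2t$ and $|h_0|^2=2(1-t)$. We must show that $t\leq\frac12$.

The odd parts of the relations $[h,e]=2e$ and $[e,e^*]=h$ are
\[
[h_0,e_1]+[h_1,e_0]=2e_1,\qquad [e_0,e_1^*]+[e_1,e_0^*]=h_1 .
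\]
Pairing the second with $h_1$ gives $\operatorname{Re}(h_1,[e_0,e_1^*])=t$. Pairing the first with $e_1^*$ and taking real parts then gives
\begin{equation}\label{eq:t}
(h_0,[e_1,e_1^*])=t.
\end{equation}

Write $e_1=u+v$ with $u\in\fe(1)$ and $v\in\fe(-1)$. Both lie in $\Ob$, being the limits of $\exp(-s\pm s\ad h')e$ as $s\to\infty$. The element $[e_1,e_1^*]=h_0-[e_0,e_0^*]$ lies in $\fz$. So its component $[u,v^*]$ in $\fe(2)$ vanishes, and so does its pairing $|u|^2-|v|^2$ with $h'$. Hence
\[
[e_1,e_1^*]=[u,u^*]+[v,v^*],\qquad |u|^2=|v|^2=t/2.
\]
Since $[u^*,v]=0$, the Jacobi identity gives $([u,u^*],[v,v^*])=-|[u,v]|^2\leq0$. Therefore
\[
|[e_1,e_1^*]|^2\leq2|u|^4+2|v|^4=t^2 .
\]
By \eqref{eq:t} and the Cauchy--Schwarz inequality, $t^2\leq2(1-t)t^2$. So $t\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:DG}]
Combining \eqref{eq:cas} for $\fl=\fb$ with $(e,e)=0$ gives
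\[
(c_{\fb}+2-c_W)(e_{\fb},e_{\fb})=c_W(e_{\fb'},e_{\fb'}).
\]
Both coefficients are positive, which proves (B1).

For (B2), suppose that $\fr_e\subseteq\fq$ with $|e|=1$. We may enlarge $\fe$ along the chain. Indeed, $*$ extends to the larger algebra, and the forms and minimal orbits are compatible. So we may assume that $\fe=E_8$ if $\fb\neq D_4$, and that $\fe=E_7$ if $\fb=D_4$.

In the first case, exchanging $\fb$ and $\fb'$ if necessary, we may assume that $\fb$ is $A_1$, $A_2$ or $G_2$. Take a unit long root vector $e'\in\fb$. Lemma~\ref{lem:half} applies to each conjugate of $e'$ under the compact form of $\fb$. Average the corresponding projections onto $\fz$. By Schur's lemma, the average acts on each $W\subseteq\fq$ by the scalar $\dim W^{\fr_{e'}}/\dim W$. This is $0$, $\frac13$ or $\frac37$ respectively, which contradicts the lemma.

In the second case, $\fb'$ is a sum of three long root subalgebras, and $\fq$ is a sum of copies of $(\mathbf 2,\mathbf 2,\mathbf 1)$, $(\mathbf 2,\mathbf 1,\mathbf 2)$ and $(\mathbf 1,\mathbf 2,\mathbf 2)$. The average of the three projections is $\frac13$ on $\fq$. This again contradicts the lemma.
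\end{proof}

\subsection{Two consequences}
From here to the end of Section~\ref{s:est}, $(\fg,\fh)$ is any balanced pair.

\begin{lem}\label{lem:sign}
Let $e\in\cO$. Suppose that $\fr_e$ contains a nonzero Hermitian element orthogonal to $\fg$, and one orthogonal to $\fh$. Then a Hermitian element of $\fr_e$ is orthogonal to $\fg$ if and only if it is orthogonal to $\fh$. Moreover, $\fr_e$ is not orthogonal to $\fg$.
\end{lem}

\begin{proof}
By (B1) there is a constant $c$ with $|y_{\fg}|^2-\alpha|y_{\fh}|^2=c|y|^2$ for all Hermitian $y\in\fr_e$. The two given elements show that $c\leq0$ and $c\geq0$. This proves the first claim. The second then follows from (B2).
\end{proof}

\begin{lem}\label{lem:centre}
Let $J\subset\rU(\fe_0)$ be the annihilator of $\Pi$. Then $(\rU(\fe_0)/J)^{G\times H}$ is a finitely generated $\rZ(\fg_0)$-module.
\end{lem}

\begin{proof}
Let $H_\C$ be the group generated by $\exp\ad\fh$. We first show that if $e\in\Ob$ and $e_{\fg}=0$, then the closure of $H_\C e$ contains $0$. Following Kempf and Ness \cite{KN}, take a vector $e'$ of minimal norm in this closure. Then $e'_{\fg}=0$, and minimality gives $[e',e'^*]_{\fh}=0$. Suppose $e'\neq0$. The first claim of Lemma~\ref{lem:sign} shows that $\fr_{e'}\perp\fg$, and this contradicts the second.

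Put $R:=\gr(\rU(\fe_0)/J)$. By (M1) and the previous paragraph, applied to each factor when $F=\C$, every homogeneous element of positive degree in
\[
(R/\fg_0R)^H=R^H/\fg_0R^H
\]
is nilpotent. This algebra is finitely generated, so it is finite-dimensional. By the graded Nakayama lemma, $R^H$ is finite over the symmetric algebra $S:=\operatorname{Sym}(\fg_0\otimes_\R\C)$. Hence $R^{G\times H}$ is finite over $S^G=\gr\rZ(\fg_0)$. Lifting a set of generators proves the lemma.
\end{proof}

\section{Schwartz homology and reduction step}\label{s:red}

In this section Theorem~\ref{ThmA} is deduced from Theorem~\ref{ThmB}. The latter concerns one $K_H$-type at a time. To obtain Hausdorffness we need a way to pass to the whole representation.

\subsection{A surjectivity criterion}
The criterion below is a variant of the surjectivity statement in the Casselman--Wallach theorem. As in Bernstein and Kr\"otz \cite{BK}, the aim is to compare two norms polynomially in the compact type, by translating vectors to small types.

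Let $V$ be a smooth Fr\'echet representation of $H$. Call a continuous Hermitian seminorm $\nu$ on $V$ \emph{tame} if it is $K_H$-invariant and
\[
\nu(\exp(X)v)\leq e^{C|X|}\nu(v),\qquad X\in\fh_0,\ v\in V.
\]
Then every element of $H$ is bounded for $\nu$. Differentiating gives
\begin{equation}\label{eq:tame}
|\langle Xv,v'\rangle+\langle v,Xv'\rangle|\leq 2C|X|\,\nu(v)\nu(v').
\end{equation}
Call $V$ tame if its topology is defined by tame seminorms. This property passes to finite direct sums, to closed subrepresentations, and to Hausdorff quotients.

Define $\Omega'$ for $\fk_H$ as $\Omega$ was defined for $\fk$. Let $V_{\leq R}$ be the sum of the finitely many $K_H$-isotypic components on which $\Omega'\leq R^2$. The projection $P_R$ onto $V_{\leq R}$ has norm at most $1$ for every tame seminorm.

\begin{lem}\label{lem:dyadic}
Let $\nu$ be tame, and let $\fm$ be a maximal ideal of $\rZ(\fh_0)$. There are finite sets $\Gamma\subset H$ and $\Sigma\subset\fm$, and constants $C,R_0>0$, such that
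\[
\nu(v)\leq C\Big(\sum_{g\in\Gamma}\nu(P_R\,gv)+\sum_{z\in\Sigma}\nu(zv)\Big)
\qquad\text{for }R\geq R_0,\ v\in V_{\leq2R}.
\]
\end{lem}

\begin{proof}
Suppose not, and fix a countable dense set $\Gamma_0\subset H$. Then there are $R_m\to\infty$ and vectors $v_m$ with $\nu(v_m)=1$, such that
\begin{equation}\label{eq:seq}
v_m\in V_{\leq2R_m},\qquad \nu(zv_m)\to0\quad\text{for all }z\in\fm,
\end{equation}
and $\nu(P_{R_m}gv_m)\to0$ for all $g\in\Gamma_0$.

We claim that every $\nu$-bounded sequence satisfying \eqref{eq:seq} also satisfies
\begin{equation}\label{eq:moments}
\limsup R_m^{-d}\nu(uv_m)\leq C_u\limsup\nu(v_m),\qquad u\in\rU_d(\fh_0).
\end{equation}
Let $X_l$ be an orthonormal basis of $\fh_0$ and put $\Delta:=-\sum X_l^2$. Then $2\Omega'-\Delta$ is central. So $R_m^{-2}\Delta v_m$ again satisfies \eqref{eq:seq}, and
\begin{equation}\label{eq:eight}
\limsup\nu(R_m^{-2}\Delta v_m)\leq8\limsup\nu(v_m).
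\end{equation}
Let $\nu_d(v)^2$ be the sum of $\nu(uv)^2$ over the monomials $u$ of degree at most $d$ in the $X_l$. If $u$ has degree at most $d-1$, then $[\Delta,u]\in\rU_d$. Moreover, by \eqref{eq:tame}, the sum $\sum_l\nu(X_luv)^2$ differs from $\langle\Delta uv,uv\rangle$ by at most $C\nu_d(v)\nu_{d-1}(v)$. Hence
\[
\nu_d(v)^2\leq C\big(\nu_{d-1}(\Delta v)+\nu_d(v)\big)\nu_{d-1}(v).
\]
Now \eqref{eq:moments} follows by induction on $d$.

By \eqref{eq:tame}, \eqref{eq:moments} and \eqref{eq:eight}, Lemma~\ref{lem:measure} applies to $x_l:=X_l/(\ii R_m)$. It gives a measure $\mu$ on $\fh_0^*$. Each homogeneous invariant polynomial of positive degree is the symbol of an element of $\fm$. So $\mu$ is supported on the nilpotent cone. Take $\xi$ in its support. By the Jacobson--Morozov theorem, $0$ is in the closure of $H\xi$. Hence $|g\xi|<\frac14$ for some $g\in\Gamma_0$.

Let $\epsilon>0$. Polynomials are dense in $L^2(\mu)$, so there is a polynomial $a$ with
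\[
\int|a|^2d\mu=1,\qquad\int|\xi'-\xi|^2|a(\xi')|^2d\mu(\xi')\leq\epsilon^2 .
\]
Order its monomials in any way and put $v_m':=g\,a(x)v_m$. With a constant $C_g$ independent of $\epsilon$, we have
\[
\liminf\nu(v_m')\geq C_g^{-1},\qquad
\limsup\nu\big((R_m^{-1}X-\ii(g\xi)(X))v_m'\big)\leq C_g\epsilon|X|\quad(X\in\fh_0).
\]
For small $\epsilon$ and large $m$, it follows that $\langle\Omega'v_m',v_m'\rangle\leq(R_m/3)^2\nu(v_m')^2$. Therefore
\[
\nu(P_{R_m/2}v_m')^2\geq\tfrac59\,\nu(v_m')^2 .
\]

On the other hand, $v_m'=a'(x)gv_m$ for a fixed noncommutative polynomial $a'$. This operator changes the highest weights of $K_H$-types by a bounded amount. So for large $m$,
\[
P_{R_m/2}v_m'=P_{R_m/2}\,a'(x)P_{R_m}gv_m .
\]
This tends to $0$, by \eqref{eq:moments} for the sequence $P_{R_m}gv_m$. We have reached a contradiction.
\end{proof}

\begin{prop}\label{prop:surj}
Let $f:V'\to V$ be a continuous $H$-map of tame representations. Suppose that $f(V')$ contains all $K_H$-finite vectors, and contains $IV$ for an ideal $I\subseteq\rZ(\fh_0)$ of finite codimension. Then $f$ is surjective.
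\end{prop}

\begin{proof}
The ideal $I$ contains a finite product of maximal ideals. So it suffices to show that $B:=f(V')+\fm V$ equals $V$ for each maximal ideal $\fm=(z_1,\dots,z_r)$. Give $B$ its topology as a quotient of $V'\oplus V^r$. Then $B$ is tame, and each $z\in\fm$ maps $V$ continuously to $B$. By the open mapping theorem, $B_{\leq R}=V_{\leq R}$ as topological spaces.

Let $\nu$ be a tame seminorm on $B$, and apply Lemma~\ref{lem:dyadic} to it. Choose a tame seminorm $\nu'$ on $V$ such that $\nu\leq\nu'$ on $V_{\leq R_0}$, and $\nu(zv)\leq\nu'(v)$ for $z\in\Sigma$ and $v\in V$. Let $M(R)$ be the best constant with $\nu\leq M(R)\nu'$ on $V_{\leq R}$. The lemma gives
\[
M(2R)\leq C(M(R)+1),\qquad R\geq R_0 .
\]
So $M(R)$ is finite and grows at most polynomially.

For $v\in V$, the isotypic components $v_\tau$ decrease rapidly for $\nu'$. Hence $\sum_\tau\nu(v_\tau)<\infty$. This holds for every tame $\nu$, so $\sum v_\tau$ converges in $B$. Its sum is $v$.
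\end{proof}

\subsection{Reduction step}
We now assume Theorem~\ref{ThmB}. The descending induction in the next proof is the one used in \cite[Section 3.3]{GX}.

\begin{lem}\label{lem:tau}
For every Casselman--Wallach representation $\pi$ of $G$ and every $\tau$, the inclusion
\[
C_\bullet(\Pi^{\alg}[\tau]\otimes\pi^{\alg})\subseteq C_\bullet(\Pi[\tau]\hot\pi)
\]
is a quasi-isomorphism of complexes with finite-dimensional homology.
\end{lem}

\begin{proof}
First let $\pi$ be the unnormalized induction of an irreducible finite-dimensional representation $\sigma$ of a minimal parabolic subgroup $M\exp(\fa)\exp(\fn)$. Then $\fs$ acts on $\sigma$ by a character. Put $\ell:=\dim G/K_G$. Contraction with a volume element identifies $C_i(W)$ with the relative cochain space $\Hom_{K_G}(\bigwedge^{\ell-i}(\fg_0/\fk_G),W)$, compatibly with the differentials up to sign. Evaluation of induced functions at $1$ gives a map of cochain complexes
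\begin{equation}\label{eq:shapiro}
\Hom_{K_G}\big({\textstyle\bigwedge^\bullet}(\fg_0/\fk_G),\Pi[\tau]\hot\pi\big)
\longrightarrow\Hom_M\big({\textstyle\bigwedge^\bullet}\fs,\Pi[\tau]\otimes\sigma\big).
\end{equation}
It is bijective by Frobenius reciprocity for $M\subseteq K_G$. So is its restriction to the algebraic subcomplexes, because $\Pi^{\alg}$ is locally $K_G$-finite. Taking $M$-invariants is exact, so Theorem~\ref{ThmB} proves the lemma for this $\pi$.

In general, let $A(\pi)$ be the smaller of the two complexes and $Q(\pi)$ the quotient complex. Both are exact functors of $\pi$, by nuclearity. We prove by descending induction on $i$ that
\[
\dim\oH_i(A(\pi))<\infty\quad\text{and}\quad\oH_i(Q(\pi))=0\qquad\text{for all }\pi .
\]
This is clear for $i>\ell$. For fixed $i$ it is stable under extensions, so we may assume that $\pi$ is irreducible. Choose an exact sequence $0\to\pi\to\pi_1\to\pi_2\to0$ with $\pi_1$ a principal series. The exact sequence
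\[
\oH_{i+1}(Q(\pi_2))\to\oH_i(Q(\pi))\to\oH_i(Q(\pi_1))
\]
and its analogue for $A$ complete the induction.
\end{proof}

\begin{prop}
Theorem~\ref{ThmA} follows from Theorem~\ref{ThmB}.
\end{prop}

\begin{proof}
Write $C_\bullet:=C_\bullet(\Pi\hot\pi)$, with differential $\partial$. Its terms are smooth Fr\'echet representations of $H$ of moderate growth. They are also tame. Indeed, the Sobolev norms on $\Pi$ formed with an orthonormal basis of $\fe_0$ are $K$-invariant, and $g\in E$ has norm at most $\|\Ad g^{-1}\|^d$ for the norm of order $d$. By nuclearity, their Hilbert tensor products with the continuous Hermitian seminorms on $\pi$ define the topology of $\Pi\hot\pi$.

The algebra $\mathcal A:=(\rU(\fe_0)/J)^{G\times H}$ acts on $C_\bullet$. By Wigner's lemma, $z\in\rZ(\fg_0)$ acts on the homology through $\Pi$ as its antipode $z^t$ does through $\pi$. This applies to the completed tensor product as well: $z\otimes1-1\otimes z^t$ kills the diagonal coinvariants of every $(\fg_0\times\fg_0,K_G)$-module, and hence their derived functors. So an ideal of finite codimension in $\rZ(\fg_0)$ kills $\oH_i(C_\bullet)$. By Lemma~\ref{lem:centre}, $\mathcal A$ acts on $\oH_i(C_\bullet)$ through a finite-dimensional quotient. In particular, $\oH_i(C_\bullet)$ is killed by an ideal $I\subseteq\rZ(\fh_0)$ of finite codimension.

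Let $V$ be the closure of $\partial C_{i+1}$. It consists of cycles, so $IV\subseteq\partial C_{i+1}$. By Lemma~\ref{lem:tau}, $\partial C_{i+1}[\tau]$ has finite codimension in the $\tau$-isotypic cycles. It is therefore closed, by the open mapping theorem, and equals $V[\tau]$. Proposition~\ref{prop:surj} now gives $\partial C_{i+1}=V$.

Thus $\oH_i(C_\bullet)$ is a smooth Fr\'echet representation of moderate growth. By Lemma~\ref{lem:tau} it is admissible, and its space of $K_H$-finite vectors is the algebraic homology. It is killed by $I$, so it has finite length.
\end{proof}

\section{The degree filtration}\label{s:est}

This section proves Theorem~\ref{ThmB}. Fix $\tau$, $\chi$ and a basis $(Y^a)$ of $\fs$. For $Y\in\fs$, the operators $Y_j$ commute with $K_H$.

\subsection{Weights}
Call a sequence $t=(t_n)_{n\geq1}$ of positive numbers \emph{admissible} if $t_n$ is nonincreasing and $\lambda_n:=nt_n$ is nondecreasing. Put
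\[
c_n:=\sqrt{1+t_n^2},\qquad w_1:=1,\qquad w_{n+1}:=(c_n+t_n)w_n .
\]
The weight $w$ is exponential when $t$ is constant, and grows polynomially when $\lambda$ is constant. For each of $t$, $c$ and $\lambda$, the ratio of consecutive terms differs from $1$ by at most $1/n$. All constants in this subsection and the next are independent of $t$.

For $Y\in\fs$ put $Y_w:=wYw^{-1}$. Since $(c+t)^{-1}=c-t$, we have
\[
Y_w=A_Y+B_Y,\qquad A_Y:=Y_1c+Y_0+cY_{-1},\qquad B_Y:=Y_1t-tY_{-1}.
\]
Here $A_Y^\dagger=-A_Y$ and $B_Y^\dagger=B_Y$. Lemma~\ref{lem:comm} and the slow variation of $t$ and $c$ give
\begin{equation}\label{eq:YB}
[Y_w,B_{Y'}]=O(c_n\lambda_n),\qquad Y,Y'\in\fs .
\end{equation}

\begin{prop}\label{prop:ell}
There are $m$ and $C$ such that, for all admissible $t$ and all $v\in\bigoplus_{n>m}V_n[\tau]$,
\[
\|\lambda v\|^2\leq C\sum_a\big(\|A_{Y^a}v\|^2+\|B_{Y^a}v\|^2\big).
\]
\end{prop}

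\begin{proof}
Suppose not. For each $m$, choose $t$ and $v$ violating the inequality with $C=m$, and normalize $v_m:=\lambda v$ to be a unit vector. We have $t/c\leq1$, and
\begin{align*}
B_Y\lambda^{-1}&=(Y_1-Y_{-1})N^{-1}+O(1/n),\\
(t/c)A_Y\lambda^{-1}&=(Y_1+Y_{-1}+c^{-1}Y_0)N^{-1}+O(1/n).
\end{align*}
Moreover, $\fk_H$ acts by bounded operators on $\Pi^{\alg}[\tau]$. So for $Y\in\fs$ and $Z\in\fk_H$, the three sequences
\begin{equation}\label{eq:null}
(Y_1-Y_{-1})N^{-1}v_m,\qquad (Y_1+Y_{-1}+c^{-1}Y_0)N^{-1}v_m,\qquad ZN^{-1}v_m
\end{equation}
tend to zero.

For $X\in\fe_0$ put $\tilde X_j:=N^{-1/2}X_jN^{-1/2}$. Consider the operators
\[
-\ii\tilde X_0,\qquad-\ii(\tilde X_1+\tilde X_{-1}),\qquad \tilde X_1-\tilde X_{-1},\qquad c^{-1}.
\]
They are symmetric and uniformly bounded, and their commutators are $O(1/n)$ by Lemma~\ref{lem:comm}. Hence Lemma~\ref{lem:measure} applies. Take a point in the support of the resulting measure. Write its coordinates, in the above order, as
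\[
\kappa(y,X),\qquad\kappa(p,X),\qquad\kappa(q,X),\qquad s,
\]
with $y\in\fe_0$, $p,q\in\fp$ and $s\in\R$. Every polynomial relation among the operators that holds asymptotically on $v_m$ holds at this point.

Put $x:=y+p$. Let $k$ be the $\fk$-component of $x$, which is also that of $y$. Divide an element of the annihilator of $\Pi$ of order $d$ by $N^d$. The resulting relations and (M1) give $x\in\Ob$. Since $\Omega N^{-2}=b+O(1/n)$, we get $|k|^2=b$. So $k\neq0$ and $x\in\cO$.

Next, take the component of degree $j$ of $[\Omega,X]$:
\[
X_j(\omega(N+j)-\omega(N))=-\sum_a\big(Z_a[Z_a,X]_j+[Z_a,X]_jZ_a\big).
\]
Let $\xi_j(X)$ be the value of $\tilde X_j$ at our point. Then $\sum_a\xi_0(Z_a)Z_a=-\ii k$ in $\fk\otimes_\R\C$. Dividing the identity by $N^2$ gives $\xi_j([k,X])=-\ii bj\,\xi_j(X)$. In other words,
\[
[k,y]=0,\qquad[k,p]=bq,\qquad[k,q]=-bp .
\]
So $x=y+p$ is the decomposition of $x$ along the kernel and the image of the semisimple operator $\ad k$. On the other hand, $k=\frac12(x-x^*)$ and $x-k=\frac12(x+x^*)$ are orthogonal elements of $\fr_x\cong\mathfrak{sl}_2$. Thus $x-k\in[k,\fr_x]$. It follows that $y=k$, and that $\ii k,p,q$ is a basis of $\fr_x$ consisting of Hermitian elements.

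The relations \eqref{eq:null} now say that
\[
\kappa(q,\fs)=0,\qquad\kappa(p+sk,\fs)=0,\qquad\kappa(k,\fk_H)=0 .
\]
The last one gives $k\perp\fh$. Since $\fg_0=\fk_G\oplus\fs$ and $\fp\perp\fk_G$ for $\kappa$, the first one gives $q\perp\fg$. Lemma~\ref{lem:sign} therefore applies, and yields $k\perp\fg$. The middle relation then gives $\kappa(p,\fs)=0$, and so $p\perp\fg$. Hence $\fr_x\perp\fg$, which contradicts Lemma~\ref{lem:sign}.
\end{proof}

\subsection{An estimate for the cochain complex}
Let $\cC=\bigoplus_n\cC_n$ be the cochain complex of $\fs$ with coefficients in $\Pi^{\alg}[\tau]\otimes\chi$, where $\cC_n:=\bigwedge^\bullet\fs^*\otimes V_n[\tau]$. Declare the basis dual to $(Y^a)$ orthonormal. Let $\varepsilon_a$ be exterior multiplication by its $a$-th element, and put $\iota_a:=\varepsilon_a^\dagger$. The differential is
\[
d=\sum_a\varepsilon_aY^a+d',
\]
where $d'$ is a fixed endomorphism of $\bigwedge^\bullet\fs^*\otimes\C$. Write $d=d_1+d_0+d_{-1}$ with $d_j\cC_n\subseteq\cC_{n+j}$, and put $d_w:=wdw^{-1}$.

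\begin{lem}\label{lem:bochner}
There are $m$ and $C$ such that, for all admissible $t$ with $t_m\geq1$ and all $u\in\cC_{>m}$,
\[
\|\lambda u\|\leq C\big(\|d_wu\|+\|d_w^\dagger u\|\big).
\]
\end{lem}

\begin{proof}
Take $m$ at least as large as in Proposition~\ref{prop:ell}. The constants below do not depend on $m$. For $n\geq m$ we have $\lambda_n\geq m$, and
\[
c_n\lambda_n\leq\lambda_n+\lambda_n^2/n\leq2\lambda_n^2/m .
\]
So $\|u\|\leq m^{-1}\|\lambda u\|$. Also, each commutator $T$ in \eqref{eq:YB} satisfies $|\langle Tu,u\rangle|\leq Cm^{-1}\|\lambda u\|^2$.

Put $\mathcal E^2:=\sum_a\|Y^a_wu\|^2$. We have
\[
\|Y_wu\|^2=\|A_Yu\|^2+\|B_Yu\|^2-\langle[Y_w,B_Y]u,u\rangle .
\]
Thus Proposition~\ref{prop:ell} gives
\begin{equation}\label{eq:E1}
\|\lambda u\|^2\leq C\mathcal E^2+Cm^{-1}\|\lambda u\|^2 .
\end{equation}
For $D:=d_w-d'=\sum_a\varepsilon_aY^a_w$, the anticommutation relations give
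\[
\|Du\|^2+\|D^\dagger u\|^2=\mathcal E^2+\sum_{a,a'}\big\langle\varepsilon_a\iota_{a'}[Y^a_w,(Y^{a'}_w)^\dagger]u,u\big\rangle .
\]
Since $Y_w^\dagger=-Y_w+2B_Y$, we have
\[
[Y_w,(Y'_w)^\dagger]=-[Y,Y']_w+2[Y_w,B_{Y'}],\qquad [Y,Y']\in\fs .
\]
Therefore
\begin{equation}\label{eq:E2}
\mathcal E^2\leq2\|d_wu\|^2+2\|d_w^\dagger u\|^2+C\|u\|^2+C\mathcal E\|u\|+Cm^{-1}\|\lambda u\|^2 .
\end{equation}
For large $m$, the error terms in \eqref{eq:E1} and \eqref{eq:E2} can be absorbed. This proves the lemma.
\end{proof}

Fix this $m$, and consider the finite-dimensional subcomplex
\[
\cF:=\cC_{\leq m}+d\,\cC_{\leq m}=\cC_{\leq m}\oplus d_1\cC_m .
\]
It is graded by $n$, so it is stable under $w$, $d_w$ and each $d_j$. We identify $\cC/\cF$ with $\cF^\perp\subseteq\cC_{>m}$, and denote the induced operators by a bar. The adjoint of $\bar d_w$ is the restriction of $d_w^\dagger$.

For $u\in\cF^\perp$, the projection of $d_wu$ to $\cF$ involves only $d_0$ and $(c-t)d_{-1}$, applied to the components of $u$ in degrees $m+1$ and $m+2$. As $0<c-t\leq1$, its norm is at most $C'\|u\|$. On the other hand, $\|\lambda u\|\geq mt_m\|u\|$. So Lemma~\ref{lem:bochner} gives $T_0\geq1$ and $C$ such that
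\begin{equation}\label{eq:main}
\|\lambda u\|\leq C\big(\|\bar d_wu\|+\|\bar d_w^{\,\dagger}u\|\big)
\qquad\text{for }u\in\cF^\perp,\text{ whenever }t_m\geq T_0 .
\end{equation}

\subsection{Proof of Theorem \ref{ThmB}}
Let $\cC^\infty$ be the cochain complex with coefficients in $\Pi[\tau]\otimes\chi$. We show that $\cF$ computes the cohomology of both $\cC$ and $\cC^\infty$.

\begin{lem}\label{lem:alg}
The space $\cC/\cF$ is acyclic for $\bar d_1$ and for $\bar d$.
\end{lem}

\begin{proof}
Take $t$ constant in \eqref{eq:main}, divide by $t$, and let $t\to\infty$. We obtain
\[
\|Nu\|\leq2C\big(\|\bar d_1u\|+\|\bar d_1^{\,\dagger}u\|\big).
\]
The differential $\bar d_1$ preserves the difference between $n$ and the cochain degree. So $(\cC/\cF,\bar d_1)$ is an orthogonal sum of finite-dimensional complexes. They have no harmonic elements, and are thus acyclic.

Now let $\bar du=0$, and let $u_n$ be the top component of $u$. Then $\bar d_1u_n=0$, so $u_n=\bar d_1v$ for some $v$ of degree $n-1$. The cocycle $u-\bar dv$ has smaller top degree. By induction, $u$ is a coboundary.
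\end{proof}

\begin{lem}\label{lem:smooth}
The complex $\cC^\infty/\cF$ is acyclic.
\end{lem}

\begin{proof}
Let $u=\sum u_n$ be a rapidly decreasing cocycle. We first choose a weight adapted to $u$. There is a nondecreasing sequence $\rho_n\to\infty$ with $\rho_1\geq mT_0$ and
\[
\sum_n(3n)^{2\rho_n}\|u_n\|^2<\infty .
\]
Put $t_n:=\min_{l\leq n}\rho_l/l$. Then $\lambda_n\leq\rho_n$ and $\lambda_{n+1}=\min(\frac{n+1}n\lambda_n,\rho_{n+1})$. Hence $t$ is admissible, $t_m\geq T_0$, and $\lambda_n\to\infty$. Since $t_n/c_1\leq\log(c_n+t_n)\leq t_n$, the weight $w_n$ grows faster than any power of $n$, and
\[
\log w_n\leq\lambda_n(1+\log n).
\]
Thus $f:=wu$ lies in the Hilbert completion $\mathcal H$ of $\cF^\perp$. We fix this $t$, and let $\bar d_w$ and $\bar d_w^{\,\dagger}$ act on formal series. Then $\bar d_wf=0$.

We next extend the estimate. Let $\psi$ be a compactly supported smooth function equal to $1$ near $0$. Since $\bar d_w=O(n)$, the commutators of $\psi(N/r)$ with $\bar d_w$ and with $\bar d_w^{\,\dagger}$ are bounded uniformly in $r\geq1$. They tend strongly to zero as $r\to\infty$. Applying \eqref{eq:main} to $\psi(N/r)\varphi$ and passing to the limit, we get
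\[
\|\varphi\|\leq C\big(\|\bar d_w\varphi\|+\|\bar d_w^{\,\dagger}\varphi\|\big)
\]
for every $\varphi\in\mathcal H$ for which the right side is finite.

Let $\mathcal Z\subseteq\mathcal H$ be the kernel of $\bar d_w$, which is closed. For a finite sum $\varphi\in\cF^\perp$, write $\varphi=\varphi'+\varphi''$ with $\varphi'\in\mathcal Z$ and $\varphi''\perp\mathcal Z$. As $\bar d_w\cF^\perp\subseteq\mathcal Z$, we have $\bar d_w^{\,\dagger}\varphi''=0$. So
\[
|\langle\varphi,f\rangle|=|\langle\varphi',f\rangle|\leq C\|f\|\,\|\bar d_w^{\,\dagger}\varphi'\|=C\|f\|\,\|\bar d_w^{\,\dagger}\varphi\| .
\]
By the Riesz theorem there is $g\in\mathcal H$ with $\langle\varphi,f\rangle=\langle\bar d_w^{\,\dagger}\varphi,g\rangle$ for all such $\varphi$. This means that $f=\bar d_wg$. Therefore $u=\bar d(w^{-1}g)$, and $w^{-1}g$ is rapidly decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
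The pair is balanced by Proposition~\ref{prop:DG}. By Lemmas~\ref{lem:alg} and~\ref{lem:smooth}, the inclusions of $\cF$ in $\cC$ and in $\cC^\infty$ are quasi-isomorphisms. Since $\cF$ is finite-dimensional, this proves Theorem~\ref{ThmB}, and with it Theorem~\ref{ThmA}.
\end{proof}

\begin{cor}\label{cor:uniform}
In the setting of Theorem~\ref{ThmA}, fix a $K_H$-type $\tau$. Then $\Pi^{\alg}[\tau]$ is finitely generated over $\rU(\fs)$, and $\dim\Theta(\pi)[\tau]$ is bounded as $\pi$ runs over the irreducible Casselman--Wallach representations of $G$.
\end{cor}

\begin{proof}
Take $\chi=0$. The exactness of $\bar d_1$ in the top cochain degree says that
\[
V_n[\tau]=\sum_aY^a_1V_{n-1}[\tau],\qquad n>m+1 .
\]
So $\Pi^{\alg}[\tau]$ is generated over $\rU(\fs)$ by finitely many vectors, say $r$. For every $\chi$, the top cohomology of $\fs$ with coefficients in $\Pi^{\alg}[\tau]\otimes\chi$ then has dimension at most $r$. Every $M$-type therefore occurs in it at most $r$ times. Now $\pi^\vee$ is a quotient of a principal series, and coinvariants are right exact. By \eqref{eq:shapiro} and Lemma~\ref{lem:tau}, we get $\dim\Theta(\pi)[\tau]\leq r$.
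\end{proof}

\section{The case of \texorpdfstring{$(D_4,D_4)$}{(D4, D4)}}

This last section shows that the exception in Theorem~\ref{ThmA} cannot be removed.

\begin{prop}\label{prop:D4}
Let $(G,H)$ be the pair of type $(D_4,D_4)$ in $E=E_8(\C)$. There is an irreducible Casselman--Wallach representation $\pi$ of $G$ for which $\Theta^{\alg}(\pi)^{K_H}$ is infinite-dimensional.
\end{prop}

\begin{proof}
In this proof, enveloping algebras are those of complex Lie algebras, and Harish-Chandra modules are viewed as bimodules. Then $\Pi^{\alg}$ is the quotient $\mathcal U$ of $\rU(\fe)$ by the Joseph ideal, and $\gr\mathcal U=\C[\Ob]$; see \cite{GS05}. Put $L:=G\times H$ and $\mathcal A:=\mathcal U^L$. The algebra $\mathcal A$ is a finitely generated domain. Its Gelfand--Kirillov dimension is $r:=\dim\C[\Ob]^L$.

Let $d$ be the maximal dimension of an $L$-orbit in $\cO$. The ring $\C[\Ob]$ is factorial \cite{VP}, $L$ is semisimple, and $\dim\cO=58$. So Rosenlicht's theorem gives $r=58-d$. The moment map $\cO\to\fg\oplus\fh$ has generic rank $d$, and the fibres of the adjoint quotient of $\fg\oplus\fh$ have dimension $48$. So $r\geq d-48$. Adding the two relations gives $r\geq5$.

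Let $Z$ be the image in $\mathcal A$ of the centre of $\rU(\fg)$. It is a central subalgebra of dimension at most $4$. If $\mathcal A$ had finite rank over $Z$, it would embed in a matrix algebra over the fraction field of $Z$, and we would have $r\leq4$. So there are $Z$-linearly independent elements $a_1,a_2,\dots$ in $\mathcal A$.

Write $\mathcal A$ as an increasing union of finitely generated $Z$-modules $\mathcal A_l$, with $a_1,\dots,a_l\in\mathcal A_l$. These $l$ elements stay independent in $\mathcal A_l/\fm\mathcal A_l$ for all maximal ideals $\fm$ of $Z$ outside a proper closed set. Since $\C$ is uncountable, one $\fm$ works for all $l$. For this $\fm$, the space $\mathcal A/\fm\mathcal A$ is infinite-dimensional.

Pull $\fm$ back to the centre of $\rU(\fg)$. The bimodule $\rU(\fg)/\fm\rU(\fg)$ is a Harish-Chandra module of $G$ of finite length. Tensoring it with $\mathcal U$ over $\rU(\fg)\otimes\rU(\fg)^{\mathrm{op}}$ gives the coinvariants of $\mathcal U/\fm\mathcal U$ under the adjoint action of $G$. Their $K_H$-invariants are $(\mathcal U/\fm\mathcal U)^L=\mathcal A/\fm\mathcal A$. So some Harish-Chandra module of finite length has an algebraic lift with infinite-dimensional $K_H$-invariants. By the right exactness of coinvariants, the same holds for one of its irreducible subquotients.
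\end{proof}

\begin{thebibliography}{HPS96}

\bibitem[AG24]{AG} A. Aizenbud and D. Gourevitch, \emph{Finite multiplicities beyond spherical spaces}, Int. Math. Res. Not. (2024).

\bibitem[BS17]{BS} Y. Bao and B. Sun, \emph{Coincidence of algebraic and smooth theta correspondences}, Represent. Theory \textbf{21} (2017).

\bibitem[BK14]{BK} J. Bernstein and B. Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. \textbf{199} (2014).

\bibitem[CS21]{CS} Y. Chen and B. Sun, \emph{Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. \textbf{280} (2021), 108817.

\bibitem[DG02]{DG} P. Deligne and B. H. Gross, \emph{On the exceptional series, and its descendants}, C. R. Math. Acad. Sci. Paris \textbf{335} (2002).

\bibitem[GS05]{GS05} W. T. Gan and G. Savin, \emph{On minimal representations definitions and properties}, Represent. Theory \textbf{9} (2005).

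\bibitem[GS23]{GS23} W. T. Gan and G. Savin, \emph{Howe duality and dichotomy for exceptional theta correspondences}, Invent. Math. \textbf{232} (2023).

\bibitem[GX26]{GX} Z. Geng and H. Xue, \emph{Casselman--Wallach property for homological theta lifting}, arXiv:2601.14832.

\bibitem[G\'er91]{Ger} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991).

\bibitem[H\"or65]{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. \textbf{113} (1965).

\bibitem[How89]{Howe} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[HPS96]{HPS} J.-S. Huang, P. Pand\v zi\'c and G. Savin, \emph{New dual pair correspondences}, Duke Math. J. \textbf{82} (1996).

\bibitem[KN79]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, in: Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979.

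\bibitem[Kit23]{Kit} M. Kitagawa, \emph{Family of $\mathcal D$-modules and representations with a boundedness property}, Represent. Theory \textbf{27} (2023).

\bibitem[Li99]{Li} J.-S. Li, \emph{The correspondences of infinitesimal characters for reductive dual pairs in simple Lie groups}, Duke Math. J. \textbf{97} (1999).

\bibitem[LS19]{LS19} H. Y. Loke and G. Savin, \emph{Duality for spherical representations in exceptional theta correspondences}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[LS26]{LS26} H. Y. Loke and G. Savin, \emph{A finiteness result for split exceptional dual pairs}, arXiv:2610.38222.

\bibitem[NV21]{NV} P. D. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021).

\bibitem[Tam19]{Tam} H. Tamori, \emph{Classification of minimal representations of real simple Lie groups}, Math. Z. \textbf{292} (2019).

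\bibitem[VP72]{VP} E. B. Vinberg and V. L. Popov, \emph{On a class of quasihomogeneous affine varieties}, Math. USSR-Izv. \textbf{6} (1972).

\bibitem[Vog81]{Vog} D. A. Vogan, \emph{Singular unitary representations}, in: Noncommutative Harmonic Analysis and Lie Groups, Lecture Notes in Math. 880, Springer, 1981.

\bibitem[Wal]{Wal} N. R. Wallach, \emph{Real Reductive Groups I, II}, Academic Press, 1988 and 1992.

\end{thebibliography}

\end{document}
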